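\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\renewcommand{\phi}{\varphi}
\newcommand{\cphi}{\check{\varphi}}
\newcommand{\hphi}{\hat{\varphi}}
\newcommand{\va}{\vec{a}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vz}{\vec{z}}
\newcommand{\mf}{\mathit{mf}}
\newcommand{\closure}{\mathit{closure}}
\newcommand{\lp}[1]{\langle #1,\va\rangle}
\newcommand{\run}[1]{\vx \longrightarrow^{n}_{#1} \vx'}
\newcommand{\prob}[3]{\llbracket\, #1 \mid #2 \mid #3 \,\rrbracket}
\newcommand{\leadstont}{\leadsto_{\mathit{nt}}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
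\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A Direct Correctness Proof for Modular Loop Acceleration\\
and Non-Termination Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frohn and Fuhs gave two calculi that process the guard of a loop piece by
piece, one to accelerate the loop and one to prove that it does not
terminate. Their correctness proofs show that three properties of
intermediate results are preserved by every step. We give a single short
proof for both calculi that needs none of these properties. It fixes the set
of states visited by the update and considers the first step of the
derivation that handles a clause violated on this set. The proof covers
arbitrary conditional techniques, under-approximations as well as exact
results, and finite as well as infinite runs. Moreover, each of the concrete
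techniques of Frohn and Fuhs can be verified in a few lines in the same
style. In particular, one minimum argument replaces the two inductions for
acceleration via eventual decrease.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Loop acceleration summarizes $n$ iterations of a loop by a formula in which
$n$ is a variable. Such summaries let program analyzers reason about long
runs without unrolling, for example to find bugs \cite{KLW15}, lower runtime
bounds \cite{FNHBG16}, or paths to diverging states \cite{FG19}. Frohn
\cite{Frohn20} and Frohn and Fuhs \cite{FF22} made acceleration modular:
different parts of a guard may be handled by different techniques, and each
technique may rely on the parts handled before. The main result of
\cite{FF22} is that the resulting calculus is correct (Thm.~5), and that its
variant for non-termination is correct, too (Thm.~14).\footnote{Theorem and
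lemma numbers for \cite{FF22} refer to the arXiv version.}

The proofs in \cite{FF22} are elementary, but they repeat themselves. They
introduce three properties of intermediate results and show, for each of
them, that it survives a step of the calculus. Seven further inductions over
loop iterations establish that the concrete techniques may be used in the
calculi.

In this paper, we fix the initial state and the length of the run first.
Then every clause of the guard is simply true or false on one fixed set of
states, and it no longer matters whether that set is finite. This yields the
following simplifications:
\begin{itemize}
\item Both correctness theorems follow from one choice of a least index,
  without auxiliary lemmas. The converse direction, which is needed for
  exact results, requires no induction over the derivation at all.
\item Each concrete technique is verified by inspecting at most one extremal
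  iteration. Techniques that serve both calculi are verified only once.
\end{itemize}
The theorems are those of \cite{FF22}, with unchanged hypotheses. Our
contribution is their proof, which uses no result from the literature. It
builds on the description of the calculus via \emph{$n$-invariants} by Frohn
and Giesl \cite{FG22}.

After fixing notation in Section~\ref{sec:prelim}, we recall the calculi and
prove the main theorem in Section~\ref{sec:calculi}. That proof is complete
on its own. Sections~\ref{sec:conditional} to~\ref{sec:nonterm} verify the
concrete techniques. We compare with earlier proofs in
Section~\ref{sec:related} and conclude in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

A \emph{loop} $\TT = \lp{\phi}$ is a program
\[
  \mathbf{while}\ \phi\ \mathbf{do}\ \vx \leftarrow \va(\vx)
\]
over integer variables $\vx = (x_1,\ldots,x_d)$. The \emph{update} $\va$ is a
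vector of expressions that defines a function $\ZZ^d \to \ZZ^d$, and the
\emph{guard} $\phi$ is a quantifier-free formula over atoms $e(\vx) > 0$. The
class of expressions is arbitrary. Formulas are in conjunctive normal form
and are treated as finite sets of clauses, so that union is conjunction and
$\top$ is the empty set. We write $\va^m$ for the $m$-fold iterate of $\va$.
For acceleration, but not for non-termination, we assume as in \cite{FF22}
that $\va^n(\vx)$ can be written as a vector of expressions in $\vx$ and $n$.

We write $\vx \longrightarrow_{\TT} \vx'$ if $\phi(\vx)$ holds and
$\vx' = \va(\vx)$. A formula $\psi$ over $\vx, n, \vx'$ \emph{approximates}
$\TT$ if $\psi$ implies $\run{\TT}$ for all $\vx,\vx' \in \ZZ^d$ and all
integers $n > 0$. It is \emph{equivalent} to $\TT$ if the converse
implication holds as well. A state $\vx$ is a \emph{witness of
non-termination} for $\TT$, written $\vx \longrightarrow^\infty_\TT \bot$, if
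$\phi(\va^m(\vx))$ holds for all $m \in \NN$. A \emph{certificate of
non-termination} is a satisfiable formula over $\vx$ all of whose models are
witnesses.

For $N \in \{1,2,\ldots\} \cup \{\infty\}$, let
\[
  O_N(\vx) := \{\va^m(\vx) \mid 0 \leq m < N\}.
\]
This set does not depend on any guard. We write $O \models \chi$ if every
state in $O$ satisfies $\chi$. Then for every guard $\chi$, the definitions
above read as follows:
\begin{equation}
  \label{eq:orbit}
  \begin{aligned}
    \run{\lp{\chi}}
      &\iff \vx' = \va^n(\vx) \text{ and } O_n(\vx) \models \chi,\\
    \vx \longrightarrow^\infty_{\lp{\chi}} \bot
      &\iff O_\infty(\vx) \models \chi.
  \end{aligned}
\end{equation}

\section{The Calculi and Their Correctness}
\label{sec:calculi}

The building blocks of the calculi are techniques that handle a part $\chi$
of the guard, assuming that a \emph{context} $\cphi$ holds throughout the
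run.

\begin{definition}[Conditional Techniques \cite{FF22}]
  \label{def:techniques}
  Let $t$ be a partial function that maps a loop $\lp{\chi}$ and a formula
  $\cphi$ over $\vx$ to a formula $\theta = t(\lp{\chi},\cphi)$. The
  following implications are required wherever $t$ is defined, for all
  $\vx,\vx' \in \ZZ^d$ and $n > 0$.

  If the results $\theta$ are formulas over $\vx,n,\vx'$, then $t$ is a
  \emph{conditional acceleration technique}. It is \emph{sound} if
  \begin{equation}
    \label{eq:sound}\tag{sound}
    \run{\lp{\cphi}} \;\land\; \theta \implies \run{\lp{\chi}},
  \end{equation}
  and \emph{exact} if it is sound and
  \begin{equation}
    \label{eq:exact}\tag{exact}
    \run{\lp{\chi \land \cphi}} \implies \theta.
  \end{equation}
  If the results are formulas over $\vx$, then $t$ is a \emph{conditional
  non-termination technique} if
  \begin{equation}
    \label{eq:nt}\tag{nt}
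    \vx \longrightarrow^\infty_{\lp{\cphi}} \bot \;\land\; \theta
    \implies \vx \longrightarrow^\infty_{\lp{\chi}} \bot.
  \end{equation}
\end{definition}

For a fixed update $\va$, both calculi rewrite triples that consist of the
result so far, the clauses already handled, and the clauses still to be
handled.

\begin{definition}[Acceleration and Non-Termination Calculus \cite{FF22}]
  \label{def:calculi}
  A \emph{step} has the form
  \[
    \prob{\psi}{\cphi}{\hphi} \quad\longmapsto\quad
    \prob{\psi \land \theta}{\cphi \cup \chi}{\hphi \setminus \chi}
  \]
  where $\emptyset \neq \chi \subseteq \hphi$ and
  $\theta = t(\lp{\chi},\cphi)$. It is written $\leadsto$ if $t$ is a sound
  conditional acceleration technique, $\leadsto_e$ if $t$ is an exact one,
  and $\leadstont$ if $t$ is a conditional non-termination technique.
  Different steps may use different techniques.
\end{definition}

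\begin{example}
  \label{ex:running}
  Consider the loop
  \begin{equation}
    \label{eq:ex}\tag{$\TT_{\mathit{ex}}$}
    \mathbf{while}\ x_1 > 0 \land x_2 > 0\ \mathbf{do}\
    \mat{x_1\\x_2} \leftarrow \mat{x_1+x_2\\x_2+1}.
  \end{equation}
  If $x_2$ is positive initially, then it remains positive. In the context
  $x_2 > 0$, the same is true for $x_1$. Thus, two steps yield
  $\vx' = \va^n(\vx) \land x_2 > 0 \land x_1 > 0$ in the acceleration
  calculus and $x_2 > 0 \land x_1 > 0$ in the non-termination calculus.
\end{example}

We can now state and prove the main theorem. Parts (a) and (b) are
\cite[Thm.~5]{FF22}, and part (c) is \cite[Thm.~14]{FF22}.

\begin{theorem}[Correctness of $\leadsto$, $\leadsto_e$, and $\leadstont$]
  \label{thm:main}
  Let $\TT = \lp{\phi}$ be a loop.
  \begin{enumerate}
  \item[(a)] If $\prob{\vx' = \va^n(\vx)}{\top}{\phi} \leadsto^*
    \prob{\psi}{\cphi}{\top}$, then $\psi$ approximates $\TT$.
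  \item[(b)] If $\prob{\vx' = \va^n(\vx)}{\top}{\phi} \leadsto_e^*
    \prob{\psi}{\cphi}{\top}$, then $\psi$ is equivalent to $\TT$.
  \item[(c)] If $\prob{\top}{\top}{\phi} \leadstont^*
    \prob{\psi}{\cphi}{\top}$ and $\psi$ is satisfiable, then $\psi$ is a
    certificate of non-termination for $\TT$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let step $j$ handle $\chi_j$ with the result $\theta_j$. Its context is
  $\cphi_j = \bigcup_{i<j} \chi_i$, we have $\phi = \bigcup_j \chi_j$, and
  $\psi$ is the conjunction of the initial formula and all
  $\theta_j$.\footnote{One may also allow a final third component that is
  merely equivalent to $\top$. Its clauses hold in every state, so the proof
  is unaffected.}

  Fix $\vx$. For (c), let $O := O_\infty(\vx)$. For (a) and (b), also fix
  $n > 0$ and $\vx'$, and let $O := O_n(\vx)$. Here we may assume
  $\vx' = \va^n(\vx)$, since otherwise $\psi$ and $\run{\TT}$ are both false.
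  By \eqref{eq:orbit}, a loop $\lp{\chi}$ now has the run in question iff
  $O \models \chi$.

  Suppose that $\psi$ holds but $O \not\models \phi$, and take the least $j$
  with $O \not\models \chi_j$. Then $O \models \cphi_j$, and $\theta_j$
  holds. So \eqref{eq:sound} or \eqref{eq:nt} gives $O \models \chi_j$, a
  contradiction. This proves (a), (c), and one direction of (b).

  For the other direction, suppose $O \models \phi$. Since
  $\chi_j \cup \cphi_j \subseteq \phi$, \eqref{eq:exact} gives $\theta_j$ for
  every $j$. Hence $\psi$ holds.
\end{proof}

\begin{remark}
  \label{rem:exact}
  The last paragraph only needs that $\run{\TT}$ implies each $\theta_j$. So
  the conclusion of (b) holds for every $\leadsto$-derivation with this
  property, even if its intermediate results are not exact (see
  Example~\ref{ex:inexact}).
\end{remark}

\section{Conditional Acceleration Techniques}
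\label{sec:conditional}

Theorem~\ref{thm:main} holds for all techniques that satisfy
Definition~\ref{def:techniques}. We now show that the ones from \cite{FF22}
do. Each of them is defined on those pairs $(\lp{\chi},\cphi)$ for which its
\emph{prerequisite} is valid over $\ZZ^d$. The unconditional versions are the
special case $\cphi = \top$.

All remaining proofs use the same setting. We fix $\vx$ and write
$\vz_m := \va^m(\vx)$. We let $N := n$ for acceleration and $N := \infty$ for
non-termination. By \eqref{eq:orbit}, to prove \eqref{eq:sound} or
\eqref{eq:nt} we may assume the result of the technique and
\[
  \cphi(\vz_m) \qquad \text{for all } m < N,
\]
and we have to show $\chi(\vz_m)$ for all $m < N$. Thus, a prerequisite can
be applied at any $\vz_m$ with $m < N$, and its premise $\cphi$ is satisfied
there. To prove \eqref{eq:exact}, we may assume $\vx' = \va^n(\vx)$ and
$\chi(\vz_m)$ for all $m < n$, and we have to show the result of the
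technique.

\begin{theorem}[Monotonic Decrease {\cite[Thm.~7]{FF22}}]
  \label{thm:dec}
  Under the prerequisite
  \[
    \cphi(\vx) \land \chi(\va(\vx)) \implies \chi(\vx),
  \]
  returning $\vx' = \va^n(\vx) \land \chi(\va^{n-1}(\vx))$ is an exact
  conditional acceleration technique.
\end{theorem}

\begin{proof}
  Suppose that $m < n$ is the last index with $\neg\chi(\vz_m)$. As
  $\chi(\vz_{n-1})$ holds, we have $m+1 < n$ and thus $\chi(\vz_{m+1})$. This
  contradicts the prerequisite at $\vz_m$. Exactness holds as
  $\vz_{n-1} \in O_n(\vx)$.
\end{proof}

\begin{theorem}[Monotonic Increase {\cite[Thms.~8 and~16]{FF22}}]
  \label{thm:inc}
  Under the prerequisite
  \[
    \cphi(\vx) \land \chi(\vx) \implies \chi(\va(\vx)),
  \]
  returning $\vx' = \va^n(\vx) \land \chi(\vx)$ is an exact conditional
  acceleration technique, and returning $\chi(\vx)$ is a conditional
  non-termination technique.
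\end{theorem}

\begin{proof}
  Suppose that $m < N$ is the first index with $\neg\chi(\vz_m)$. As
  $\chi(\vz_0)$ holds, we have $m > 0$ and thus $\chi(\vz_{m-1})$. This
  contradicts the prerequisite at $\vz_{m-1}$. Exactness holds as
  $\vz_0 \in O_n(\vx)$.
\end{proof}

\begin{theorem}[Metering Functions {\cite[Thm.~9]{FF22}}]
  \label{thm:meter}
  Let $\mf\colon \ZZ^d \to \QQ$. Under the prerequisites
  \begin{align*}
    \cphi(\vx) \land \chi(\vx) &\implies \mf(\vx) - \mf(\va(\vx)) \leq 1,\\
    \cphi(\vx) \land \neg\chi(\vx) &\implies \mf(\vx) \leq 0,
  \end{align*}
  returning $\vx' = \va^n(\vx) \land n < \mf(\vx) + 1$ is a sound conditional
  acceleration technique.
\end{theorem}

\begin{proof}
  Suppose that $m < n$ is the first index with $\neg\chi(\vz_m)$. Summing the
  first prerequisite over $\vz_0,\ldots,\vz_{m-1}$ gives
  $\mf(\vz_m) \geq \mf(\vx) - m \geq \mf(\vx) - (n-1) > 0$. This contradicts
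  the second prerequisite at $\vz_m$.
\end{proof}

\section{Eventual Monotonicity}
\label{sec:eventual}

In this section and the next, let $\chi = \bigwedge_{i=1}^k C_i$, where each
clause $C_i$ has a designated disjunct $e_i(\vx) > 0$. To obtain
$\chi(\vz_m)$, it suffices to show $e_i(\vz_m) > 0$ for each $i$. So in the
proofs, we fix $i$ and write $e := e_i$.

\subsection{Eventual Decrease}

This technique has the longest proof in \cite{FF22}. There, one locates the
maximum of the values $e(\vz_m)$ and describes their behavior on either side
of it by two inductions. It is easier to look at the \emph{minimum}.

\begin{theorem}[Eventual Decrease {\cite[Thm.~11]{FF22}}]
  \label{thm:evdec}
  Under the prerequisites
  \[
    \cphi(\vx) \land e_i(\vx) \geq e_i(\va(\vx))
    \implies e_i(\va(\vx)) \geq e_i(\va^2(\vx))
    \qquad (1 \leq i \leq k),
  \]
  returning
  \[
    \vx' = \va^n(\vx) \land
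    \bigwedge_{i=1}^k \bigl(e_i(\vx) > 0 \land e_i(\va^{n-1}(\vx)) > 0\bigr)
  \]
  is a sound conditional acceleration technique. It is exact if each $C_i$ is
  equivalent to $e_i > 0$.
\end{theorem}

\begin{proof}
  Let $m$ be the last index at which $e(\vz_0),\ldots,e(\vz_{n-1})$ attains
  its minimum. If $0 < m < n-1$, then
  $e(\vz_{m-1}) \geq e(\vz_m) < e(\vz_{m+1})$, which contradicts the
  prerequisite at $\vz_{m-1}$. So the minimum is $e(\vz_0)$ or
  $e(\vz_{n-1})$, and both are positive. The claim on exactness holds as
  $\vz_0,\vz_{n-1} \in O_n(\vx)$.
\end{proof}

\subsection{Eventual Increase}

\begin{theorem}[Eventual Increase {\cite[Thms.~13 and~17]{FF22}}]
  \label{thm:evinc}
  Let $\theta := \bigwedge_{i=1}^k 0 < e_i(\vx) \leq e_i(\va(\vx))$. Under
  the prerequisites
  \[
    \cphi(\vx) \land e_i(\vx) \leq e_i(\va(\vx))
    \implies e_i(\va(\vx)) \leq e_i(\va^2(\vx))
    \qquad (1 \leq i \leq k),
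  \]
  returning $\vx' = \va^n(\vx) \land \theta$ is a sound conditional
  acceleration technique, and returning $\theta$ is a conditional
  non-termination technique.
\end{theorem}

\begin{proof}
  Suppose that $m < N$ is the first index with $e(\vz_m) > e(\vz_{m+1})$. By
  $\theta$, we have $m > 0$ and thus $e(\vz_{m-1}) \leq e(\vz_m)$. This
  contradicts the prerequisite at $\vz_{m-1}$. So there is no such index, and
  $e(\vz_m) \geq e(\vz_0) > 0$ for all $m < N$.
\end{proof}

\begin{example}
  \label{ex:inexact}
  Let us handle the clauses of \ref{eq:ex} in the opposite order.
  Theorem~\ref{thm:evinc} applies to $x_1 > 0$ in the context $\top$, as
  $x_2 \geq 0$ implies $x_2 + 1 \geq 0$. It yields
  $\vx' = \va^n(\vx) \land x_1 > 0 \land x_2 \geq 0$. This formula is not
  equivalent to $\lp{x_1 > 0}$, since it misses the run of length $1$ from
  $(1,-1)$. Next, Theorem~\ref{thm:inc} adds $x_2 > 0$. Every run of
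  \ref{eq:ex} of length $n > 0$ satisfies the results of both steps, so the
  final formula is equivalent to \ref{eq:ex} by Remark~\ref{rem:exact}.
\end{example}

\section{Non-Termination via Fixpoints}
\label{sec:nonterm}

Theorems~\ref{thm:inc} and~\ref{thm:evinc} already cover two of the three
non-termination techniques of \cite{FF22}. The third one requires that the
variables which can influence $e_i$ are left unchanged by the update. Let
$\VV(e)$ be the set of variables in the expression $e$, and let
\[
  \closure_{\va}(e) := \bigcup_{m \in \NN} \VV\bigl(e(\va^m(\vx))\bigr).
\]

\begin{theorem}[Fixpoints {\cite[Thm.~18]{FF22}}]
  \label{thm:fix}
  Returning
  \[
    \bigwedge_{i=1}^k \Bigl( e_i(\vx) > 0 \land
    \bigwedge_{x_j \in \closure_{\va}(e_i)} x_j = \va(\vx)_j \Bigr)
  \]
  is a conditional non-termination technique.
\end{theorem}

\begin{proof}
  For each $m$, the states $\vz_0$ and $\vz_1$ agree on all variables of the
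  expression $e(\va^m(\vx))$. Evaluating it in both states gives
  $e(\vz_m) = e(\vz_{m+1})$. So all $e(\vz_m)$ equal $e(\vz_0) > 0$.
\end{proof}

\section{Related Work}
\label{sec:related}

We first discuss earlier treatments of the calculi, and then the origins of
the techniques and of our arguments.

\subsection{Related Work on the Calculi}

The acceleration calculus and its first correctness proof are due to Frohn
\cite{Frohn20}. Frohn and Fuhs \cite{FF22} keep that proof and add the
non-termination calculus. They define when an intermediate acceleration
problem is \emph{consistent}, when it is \emph{exact}, and when an
intermediate non-termination problem is \emph{consistent}, and they prove
that each property is preserved. Of course, taking a least counterexample is
a form of induction, and for soundness our argument rests on the same fact as
theirs: the context of a step consists of clauses from earlier steps. What we
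save are the three intermediate notions, their preservation proofs, and the
separate treatment of infinite runs. Table~\ref{tab:compare} gives the
details.

\begin{table}[ht]
  \centering\small
  \begin{tabular}{l||l|l}
    Result & Proof in \cite{FF22} & Proof here \\ \hline\hline
    Soundness of both calculi & two preservation proofs
      & first violated $\chi_j$ \\ \hline
    Exactness & a third preservation proof
      & $\chi_j \cup \cphi_j \subseteq \phi$ \\ \hline
    Monotonic decrease & one induction & last violation \\ \hline
    Monotonic increase, both uses & two inductions & first violation \\ \hline
    Metering functions & one induction & first violation \\ \hline
    Eventual decrease & a maximum, two inductions & last minimum \\ \hline
    Eventual increase, both uses & one induction, one reduction
      & first descent \\ \hline
    Fixpoints & one reduction & direct evaluation \\ \hline
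  \end{tabular}
  \caption{Comparison of the proofs (the reductions are to monotonic
  increase)}
  \label{tab:compare}
\end{table}

The work closest to ours is that of Frohn and Giesl \cite{FG22}. They call
$\chi$ an \emph{$n$-invariant} if, in our notation, $O_n(\vx) \models \chi$.
They define conditional techniques in these terms and also use the
non-termination techniques for acceleration. So the first line of
\eqref{eq:orbit} and the idea of treating both kinds of techniques together
are present there. However, they give up exactness in order to support
non-determinism, and they refer to \cite{Frohn20,FF22} for the soundness of
the techniques. Their recent work on arrays \cite{FG26} also uses the
calculus by reference. We are not aware of another proof of
Theorem~\ref{thm:main}.

Note that one cannot obtain part (c) in general by regarding non-termination
techniques as acceleration techniques and applying part (a). For the update
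$x \leftarrow x-1$ with $\cphi = (x > 0)$ and $\chi = (x > 5)$, the result
$\top$ satisfies \eqref{eq:nt} vacuously, but it violates \eqref{eq:sound}
for $x = n = 1$. This is why we admit $N = \infty$ directly.

\subsection{Related Work on the Techniques and Arguments}

Acceleration via monotonic decrease goes back to Kroening, Lewis, and
Weissenbacher \cite{KLW15}, and metering functions are from \cite{FNHBG16}.
Monotonic increase is an instance of the recurrent sets of Gupta et al.\
\cite{GHMRX08}. The proofs in \cite{FG19} already reason about the truth of
the guard at each iteration, and that paper uses fixpoints to prove
non-termination. The techniques based on eventual monotonicity are from
\cite{Frohn20,FF22}.

Establishing a conjunction of invariants one at a time, each relative to the
previous ones, is the classical incremental method described by Manna and
Pnueli \cite{MP95}. The proof of Theorem~\ref{thm:evdec} is the folklore
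argument for a discrete minimum principle. We claim no novelty for either
idea.

\section{Conclusion}
\label{sec:conclusion}

We proved the correctness of the acceleration calculus and of the
non-termination calculus of Frohn and Fuhs by one argument about a fixed set
of states (Section~\ref{sec:calculi}). The same point of view reduces the
verification of each of their conditional techniques to a few lines
(Sections~\ref{sec:conditional} to~\ref{sec:nonterm}). The proof of
Theorem~\ref{thm:main} uses no property of the integers or of the expressions
in the guard, so it applies unchanged to deterministic loops over other data
types.

\end{document}
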